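\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algr}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Persistent Cycles for Arbitrary Zigzag Filtrations\\ on Manifold-like Complexes: Algorithms and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval in zigzag persistence is represented by a sequence of cycles, one for each complex in which the feature is alive. Dey, Hou, and Pulavarthy showed that a sequence of minimum weight can be found in quadratic time for the levelset zigzag of a PL function on a weak $(p+1)$-pseudomanifold. We remove the restriction to levelset zigzags. For \emph{any} zigzag filtration of a weak pseudomanifold and any interval with an open end, we obtain an optimal sequence from at most four minimum cuts in graphs of linear size, even if the weights change over time. For the remaining, closed-closed, intervals we prove a dichotomy. On the subdivisions of a fixed weak pseudomanifold, the problem is polynomial if the $p$-th homology is generated by the boundary, and NP-hard otherwise. In particular, it is polynomial on the sphere and NP-hard on every other closed connected surface. We also determine the complexity of the levelset problem for every $p\geq1$. On weak pseudomanifolds it is equivalent to minimum $s$-$t$ cut under linear-time reductions. On an arbitrary complex it is solved by $2^{O(\kappa)}$ cuts, where $\kappa$ counts the $(p+1)$-simplices at which the pseudomanifold condition fails, and this dependence is optimal under the Exponential Time Hypothesis.
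\end{abstract}

\section{Introduction}

Zigzag persistence~\cite{CdS} follows homological features through a sequence of complexes that may both grow and shrink. Its barcode tells when a feature is alive but not where it is. The location is supplied by a \emph{representative}, a sequence of cycles in which consecutive cycles are homologous. An interval may have exponentially many representatives, and one of least total weight is the natural choice for describing the feature.

There are efficient algorithms for finding some representative~\cite{DHMfast,DHMapex}, and rules for finding geometrically meaningful ones in sensor networks~\cite{GCK}. For standard persistence, optimal cycles and optimal bounding chains have been studied in~\cite{DHMandal,HNZ}. For zigzag persistence, the only exact optimization result we know is due to Dey, Hou, and Pulavarthy~\cite{DHP}. It concerns the levelset zigzag~\cite{CdSM} of a piecewise linear (PL) function on the following complexes:

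\begin{definition}[\cite{DHMandal}]
A simplicial complex is a \emph{weak $(p+1)$-pseudomanifold} if none of its $p$-simplices is a face of three or more $(p+1)$-simplices.
\end{definition}

For such a complex with $n$ simplices, triangulated compatibly with the function, they compute an optimal sequence of $p$-cycles in $O(n^2)$ time for each type of interval. Their algorithms are built on the critical vertices of the function and the layers between them. A general zigzag filtration has no such structure, and a simplex may leave and return many times.

In this paper, we study the problem for all zigzag filtrations; see Table~\ref{tab:results}. The main idea is to optimize over the $(p+1)$-chains that the cycles bound, giving a simplex one variable for each period during which it is absent. On a weak pseudomanifold every constraint and every cost then involves at most two variables, and all but two of them behave like edges in a cut problem. This solves every interval with an open end, whatever the filtration. A variant solves a class of closed-closed intervals containing all those of levelset zigzags. Section~\ref{sec:compute} presents both algorithms.

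One would like the same result for all closed-closed intervals. We show that this is false unless $\mathrm{P}=\mathrm{NP}$, and we identify exactly the spaces on which it fails. Call the subcomplex generated by the $p$-simplices with at most one $(p+1)$-coface the \emph{rim}; for a manifold it is the boundary. On the subdivisions of a fixed weak pseudomanifold, the problem is polynomial if the rim generates the $p$-th homology, and NP-hard otherwise (Section~\ref{sec:dichotomy}). For a closed manifold $M$, the dividing line is $\Hm_1(M;\Z)=0$. The hardness on a fixed surface such as the torus is specific to zigzags, since there both optimal standard persistent cycles~\cite{DHMandal} and minimum homologous cycles~\cite{CEFN} are computable in polynomial time.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Filtration & Interval & Complex & Complexity & Theorem\\
\midrule
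any & with an open end & weak pseudomanifold & four cuts & \ref{thm:open}\\
any & separated closed-closed & weak pseudomanifold & four cuts & \ref{thm:sep}\\
any & any & fixed space, rim generates $\Hm_p$ & polynomial & \ref{thm:dich}\\
any & closed-closed & fixed space, rim does not & NP-hard & \ref{thm:dich}\\
levelset & any & weak pseudomanifold & same as minimum cut & \ref{thm:level}, \ref{thm:lower}\\
levelset & any & any & $2^{O(\kappa)}$ cuts, tight & \ref{thm:level}, \ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Results of this paper. A fixed space means the subdivisions of a fixed weak pseudomanifold.}
\label{tab:results}
\end{table}

For the levelset problem itself, we allow arbitrary complexes. If $\kappa$ is the number of $(p+1)$-simplices having a $p$-face with three or more cofaces, then $2^{O(\kappa)}$ cuts suffice. With polynomially bounded integer weights this takes $2^{O(\kappa)}n^{1+o(1)}$ time. The factor $n^{1+o(1)}$ is due to recent maximum flow algorithms~\cite{CKL,vdB}, which also accelerate the algorithms of~\cite{DHP}. What we add is the converse (Section~\ref{sec:equiv}): minimum cut reduces to the levelset problem in linear time, and the dependence on $\kappa$ cannot be made subexponential under the Exponential Time Hypothesis (ETH).

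We use several earlier ideas. The duality between codimension-one cycles and cuts underlies~\cite{CF,CEFN,DHMandal,DHP}. Treating the index of a zigzag as an extra coordinate is in the spirit of the prisms of~\cite{DHMapex}. Reductions from Max-Cut and Min-UnCut to static homology problems appear in~\cite{CEFN,BMN}, and realizing a binary matrix by attaching cells to spheres goes back at least to~\cite{CF}.

\section{Preliminaries}

\subsection{Simplicial homology}

All complexes are finite, coefficients are in $\Z$, and $p\geq1$ is a constant; see~\cite{EH} for background. We identify a chain $c$ with its set of simplices and write $c(\sigma)$ for the coefficient of $\sigma$. A \emph{coface} of a $p$-simplex always means a $(p+1)$-coface, so that $(\partial B)(\sigma)$ is the sum of $B(\tau)$ over the cofaces $\tau$ of $\sigma$. Complexes are given with their lists of cofaces. Our algorithms ignore simplices of dimension above $p+1$.

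\subsection{Zigzag filtrations and barcodes}

A (simplex-wise) \emph{zigzag filtration} of $K$ is a sequence of subcomplexes
\[\F: K_0\leftrightarrow K_1\leftrightarrow\cdots\leftrightarrow K_r\]
in which $K_{i+1}$ arises from $K_i$ by inserting or deleting one simplex $\sigma_i$. Thus $K_i\cup K_{i+1}$ is the larger of the two complexes. The module $\Hm_p(\F)$ is a direct sum of interval modules, and the multiset of their supports, the \emph{barcode}, is unique~\cite{CdS}. We consider intervals $[\beta,\delta]$ of the barcode with $0<\beta\leq\delta<r$. These are all the intervals when $K_0=K_r=\varnothing$, which can be arranged by extending $\F$.

The birth of $[\beta,\delta]$ is \emph{closed} if $K_{\beta-1}\subset K_\beta$ and \emph{open} otherwise. Its death is \emph{closed} if $K_{\delta+1}\subset K_\delta$ and \emph{open} otherwise.

\subsection{Graph cuts}

A \emph{parity program} consists of variables over $\Z$ and a list of affine forms called \emph{terms}. A \emph{hard} term must vanish. A \emph{soft} term has a non-negative weight, which is paid when the term equals $1$. The goal is to pay as little as possible. The \emph{size} of the program is the total length of its terms. A term is \emph{plain} if it is a constant or has one of the forms $x$, $x+1$, $x+x'$.

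\begin{proposition}\label{prop:cut}
Let $Q$ be a set of variables of a parity program of size $m$ such that every assignment to $Q$ makes all terms plain. Then the program is solved by at most $2^{|Q|}$ minimum $s$-$t$ cut computations on undirected graphs with $O(m)$ edges, each built in $O(m)$ time.
\end{proposition}
\begin{proof}
Fix an assignment to $Q$. Take a node for each remaining variable, a node $s$ with value $1$, and a node $t$ with value $0$. Represent $x+x'$, $x+1$, and $x$ by the edges $xx'$, $xs$, and $xt$. A non-constant term equals $1$ exactly when its edge joins nodes of different values. Contract the hard edges, and discard the assignment if this merges $s$ with $t$ or if a hard term is the constant $1$. The feasible solutions now correspond to the $s$-$t$ cuts, and the cost is the weight of the cut plus a known constant.
\end{proof}

\subsection{Dual graphs}

The \emph{dual graph} of a weak $(p+1)$-pseudomanifold has the $(p+1)$-simplices as nodes. Each $p$-simplex with two cofaces is an edge joining them. The graph is simple, and the $p$-simplices that are not edges are those of the rim. The \emph{parity} of a $p$-chain along a path or cycle of the dual graph is the number of edges of the path or cycle that the chain contains, modulo $2$. We use the following facts, familiar from signed graphs~\cite{Harary}:

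\begin{proposition}\label{prop:parity}
Adding $\partial B$ to a $p$-chain preserves its parity along every dual cycle, and along every dual path whose two end nodes are not in $B$. For every forest in the dual graph, each $p$-cycle is homologous to one that contains no edge of the forest.
\end{proposition}
\begin{proof}
The sum of $(\partial B)(\sigma)$ over the edges of a walk telescopes to the sum of $B$ at its two ends. For a $p$-cycle $y$ and a forest, choose $B$ outward from a root in each tree so that $\partial B$ agrees with $y$ on the forest, and take $y+\partial B$.
\end{proof}

\section{Problem statement}

In this section, we define optimal representatives for an arbitrary zigzag filtration. We then recall levelset persistent cycles and show that they are a special case.

\subsection{Optimal representatives}

We use the standard notion of representative; see~\cite{DHMfast} and~\cite[Definition~11]{DHP}.

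\begin{definition}\label{dfn:rep}
A \emph{representative} of an interval $[\beta,\delta]$ is a sequence of $p$-cycles $z_i\subseteq K_i$, $\beta\leq i\leq\delta$, such that:
\begin{enumerate}
\item $z_i$ and $z_{i+1}$ are homologous in $K_i\cup K_{i+1}$ for $\beta\leq i<\delta$;
\item at a closed birth, $[z_\beta]$ is not in the image of $\Hm_p(K_{\beta-1})$, and at an open birth, $[z_\beta]$ is the non-zero class in the kernel of $\Hm_p(K_\beta)\to\Hm_p(K_{\beta-1})$;
\item the same holds at the death, with $z_\delta$, $K_\delta$, $K_{\delta+1}$ in place of $z_\beta$, $K_\beta$, $K_{\beta-1}$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\Lambda\subseteq[\beta,\delta]$ be a set of \emph{charged} indices, and let $w_i(\sigma)\geq0$ be a weight for each $i\in\Lambda$ and each $p$-simplex $\sigma\in K_i$. A representative is \emph{optimal} if it minimizes
\[\sum_{i\in\Lambda}\sum_{\sigma\in z_i}w_i(\sigma).\]
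\end{definition}

The required output is the list of cycles at the charged indices. One may charge all indices, or only those at which the data were observed. The end conditions have a simple form on the level of chains:

\begin{proposition}\label{prop:ends}
At a closed birth, $\sigma_{\beta-1}$ is a $p$-simplex, and the birth condition says that $\sigma_{\beta-1}\in z_\beta$. At an open birth, $\sigma_{\beta-1}$ is a $(p+1)$-simplex, and the condition says that $z_\beta$ is the boundary of a chain of $K_{\beta-1}$ containing $\sigma_{\beta-1}$. The same holds at the death, for $\sigma_\delta$, $z_\delta$, and $K_{\delta+1}$.
\end{proposition}
\begin{proof}
See Appendix~\ref{apx:ends}.
\end{proof}

Our reductions need to certify that a given interval belongs to the barcode. The next criterion does this.

\begin{proposition}\label{prop:summand}
Let $0<\beta\leq\delta<r$, and let the cycles $z_i\subseteq K_i$, $\beta\leq i\leq\delta$, satisfy condition~1 of Definition~\ref{dfn:rep}. Let $\omega_i:\Hm_p(K_i)\to\Z$, $\beta\leq i\leq\delta$, be linear maps that commute with the inclusions and satisfy $\omega_i([z_i])=1$. Suppose that $K_{\beta-1}\subset K_\beta$ and $\omega_\beta$ vanishes on the image of $\Hm_p(K_{\beta-1})$. Suppose also that either
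\begin{itemize}
\item $K_{\delta+1}\subset K_\delta$ and $\omega_\delta$ vanishes on the image of $\Hm_p(K_{\delta+1})$, or
\item $K_\delta\subset K_{\delta+1}$ and $z_\delta$ bounds in $K_{\delta+1}$.
\end{itemize}
Then $[\beta,\delta]$ belongs to the barcode and $(z_i)$ is a representative of it.
\end{proposition}
\begin{proof}
See Appendix~\ref{apx:summand}.
\end{proof}

\subsection{Levelset persistent cycles}\label{sec:leveldef}

We summarize the setting of~\cite[Section~3]{DHP}. Let $f:|K|\to\mathbb{R}$ be a PL function with distinct values at the vertices. A value $\alpha$ is \emph{$p$-th critical} if, for small $\epsilon>0$, one of the inclusions
\begin{equation}\label{eq:crit}
f^{-1}(\alpha-\epsilon,\alpha)\hookrightarrow f^{-1}(\alpha-\epsilon,\alpha+\epsilon)\hookleftarrow f^{-1}(\alpha,\alpha+\epsilon)
\end{equation}
is not an isomorphism on $\Hm_p$. Let $\alpha_1<\cdots<\alpha_\ell$ be these values, with $\alpha_0=-\infty$ and $\alpha_{\ell+1}=\infty$. The complex is \emph{compatible} with $f$ if $f$ takes at most one of them on each closed simplex.

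Let $\KK_{(i,j)}$ be the full subcomplex on the vertices with values in $(\alpha_i,\alpha_j)$, and define $\KK_{(i,j]}$ and $\KK_{[i,j)}$ likewise. The levelset filtration is
\[\KK_{(0,1)}\hookrightarrow\KK_{(0,2)}\hookleftarrow\KK_{(1,2)}\hookrightarrow\KK_{(1,3)}\hookleftarrow\cdots\hookleftarrow\KK_{(\ell,\ell+1)}.\]
The complexes $\KK_{(i,i+1)}$ are \emph{regular} and the complexes $\KK_{(i-1,i+1)}$ are \emph{critical}. A simplex-wise refinement $\F_p(f)$ is given as part of the input. It inserts lower stars and deletes upper stars in increasing order of $f$, so no simplex is inserted twice.

An interval $[\beta,\delta]$ of $\F_p(f)$ that contains a regular or critical complex gives a \emph{levelset interval} with endpoints $\alpha_b\leq\alpha_d$. The first such complex is $\KK_{(b-1,b+1)}$ if the birth is closed and $\KK_{(b,b+1)}$ if it is open. The last is $\KK_{(d-1,d+1)}$ if the death is closed and $\KK_{(d-1,d)}$ if it is open. A sequence of \emph{levelset persistent cycles} has one $p$-cycle in each of the complexes
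\begin{equation}\label{eq:charged}
K_\beta\ \text{(if the birth is closed)},\qquad \KK_{(b,b+1)},\ldots,\KK_{(d-1,d)},\qquad K_\delta\ \text{(if the death is closed)}.
\end{equation}
Consecutive cycles must be homologous in the critical complex between them. The first cycle must satisfy the birth condition in $K_\beta$, and the last the death condition in $K_\delta$. The sequence is optimal if its total weight is minimum, for given weights $w(\sigma)\geq0$.

\begin{proposition}\label{prop:restrict}
The sequences of levelset persistent cycles are exactly the restrictions of the representatives of $[\beta,\delta]$ to the complexes in~\eqref{eq:charged}.
\end{proposition}
\begin{proof}
Between consecutive complexes of~\eqref{eq:charged}, the filtration grows to a critical complex and then shrinks. All cycles of a representative along this stretch are homologous in the critical complex. Conversely, two cycles that are homologous there can be interpolated by keeping the first while the filtration grows and the second afterwards. At an open birth, the filtration only shrinks from $K_\beta$ to $\KK_{(b,b+1)}$. Hence $z_\beta$ is homologous in $K_\beta$ to the cycle in $\KK_{(b,b+1)}$, and in the converse direction it can be taken equal to that cycle. An open death is symmetric.
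\end{proof}

So the levelset problem is the case in which the complexes in~\eqref{eq:charged} are charged and $w_i=w$.

\section{Computation}\label{sec:compute}

In this section, we encode the representatives of an interval as the solutions of a parity program. The input is the following:
\begin{itemize}
\item a complex $K$ with $n$ simplices and a zigzag filtration $\F$ of $K$ with $r$ steps;
\item an interval $[\beta,\delta]$ in the barcode of $\Hm_p(\F)$;
\item the charged indices and their weights $w_i(\sigma)$, of which there are $N$ in total.
\end{itemize}
We write $m=n+r+N$ for the size of the input. Our two encodings are valid for every complex. The pseudomanifold condition is used only to bound their size and to apply Proposition~\ref{prop:cut}.

\subsection{Bounding case}

All cycles of a representative are homologous in $K$. If an end is open, they are boundaries in $K$. For later use, we encode more generally the representatives that lie in the class of a given $p$-cycle $y$ of $K$.

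Put $\beta'=\beta-1$ if the birth is open and $\beta'=\beta$ otherwise. Put $\delta'=\delta+1$ if the death is open and $\delta'=\delta$ otherwise. Call the indices in $[\beta',\delta']\setminus[\beta,\delta]$ \emph{extra}. We look for $(p+1)$-chains $B_i$ of $K$, $\beta'\leq i\leq\delta'$, which together with the cycles $z_i=y+\partial B_i$ satisfy:
\begin{enumerate}
\item[(B1)] $B_i+B_{i+1}\subseteq K_i\cup K_{i+1}$ for $\beta'\leq i<\delta'$;
\item[(B2)] $z_i\subseteq K_i$ for $\beta\leq i\leq\delta$, and $z_i=0$ at the extra indices;
\item[(B3)] $\sigma_{\beta-1}\in z_\beta$ if the birth is closed, and $\sigma_{\beta-1}\in B_{\beta-1}+B_\beta$ if it is open;
\item[(B4)] $\sigma_\delta\in z_\delta$ if the death is closed, and $\sigma_\delta\in B_\delta+B_{\delta+1}$ if it is open.
\end{enumerate}
The chain $B_i$ need not lie in $K_i$. By (B1), however, its coefficient on a simplex is frozen while that simplex is absent. A \emph{gap} of a simplex is a maximal run of consecutive indices $i\in[\beta',\delta']$ at which it is not in $K_i$.

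\begin{algr}[Prescribed class]\label{alg:class}
Given a $p$-cycle $y$ of $K$, do the following:
\begin{enumerate}
\item For each $(p+1)$-simplex $\tau$, let one variable stand for all the coefficients $B_i(\tau)$ in a gap of $\tau$. If $\tau\in K_i$, let $B_i(\tau)$ be a variable of its own, created only if it occurs in a term below. Regard
\[z_i(\sigma)=y(\sigma)+\sum_{\tau\text{ coface of }\sigma}B_i(\tau)\]
as an affine form in these variables.
\item For each gap of each $p$-simplex $\sigma$, add the hard term $z_i(\sigma)$ for one index $i$ in the gap. At each extra index $i$, add the hard term $z_i(\sigma)$ for every $p$-simplex $\sigma$.
\item Add two hard terms expressing (B3) and (B4).
\item For each charged $i$ and each $p$-simplex $\sigma\in K_i$, add the soft term $z_i(\sigma)$ with weight $w_i(\sigma)$.
\item Solve the program and return the cycles $z_i$, $i\in\Lambda$.
\end{enumerate}
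\end{algr}

\subsubsection{Correctness of the algorithm}

\begin{proposition}\label{prop:class}
The sequences $z_\beta,\ldots,z_\delta$ arising from chains that satisfy (B1)--(B4) are exactly the representatives whose cycles are homologous to $y$ in $K$.
\end{proposition}
\begin{proof}
Let the chains be given. By (B1), the cycles $z_i$ and $z_{i+1}$ differ by the boundary of a chain of $K_i\cup K_{i+1}$. At an open birth we have $z_{\beta-1}=0$, so $z_\beta=\partial(B_{\beta-1}+B_\beta)$. This chain lies in $K_{\beta-1}$ and contains $\sigma_{\beta-1}$. The death is symmetric, and Proposition~\ref{prop:ends} shows that we have a representative.

Conversely, take a representative in the class of $y$, and set $z_i=0$ at the extra indices. By Definition~\ref{dfn:rep} and Proposition~\ref{prop:ends}, there are chains $A_i\subseteq K_i\cup K_{i+1}$, $\beta'\leq i<\delta'$, with $\partial A_i=z_i+z_{i+1}$. They can be chosen so that $\sigma_{\beta-1}\in A_{\beta-1}$ at an open birth and $\sigma_\delta\in A_\delta$ at an open death. Choose $B_\beta$ with $z_\beta=y+\partial B_\beta$, and define the other chains by $B_i+B_{i+1}=A_i$. They satisfy (B1)--(B4).
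\end{proof}

\begin{proposition}\label{prop:program}
Algorithm~\ref{alg:class} returns a representative of minimum weight in the class of $y$, if the class contains one. If $K$ is a weak $(p+1)$-pseudomanifold and $y$ lies in its rim, the algorithm takes $O(m)$ time plus at most four minimum cut computations on graphs with $O(m)$ edges.
\end{proposition}
\begin{proof}
Condition (B1) says exactly that $B_i(\tau)$ is constant on each gap of $\tau$, so the variables parametrize the chains satisfying (B1). A variable that is never created affects no term and can be set to $0$. A gap of a $p$-simplex $\sigma$ is contained in a gap of each of its cofaces. Hence the form $z_i(\sigma)$ is the same throughout the gap, and the terms of Step~2 are equivalent to (B2). The soft terms add up to the weight of the sequence. Proposition~\ref{prop:class} gives the first claim.

There are at most $n+r$ gaps, and therefore $O(m)$ terms. On a weak pseudomanifold each term has at most two variables. One sweep through $\F$, recording the current variable of each $(p+1)$-simplex, writes the program in $O(m)$ time. If $y$ lies in the rim, then $y(\sigma)=0$ whenever $\sigma$ has two cofaces, so the terms of Steps~2 and~4 are plain. Apply Proposition~\ref{prop:cut} with $Q$ containing one variable from each non-constant term of Step~3.
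\end{proof}

Taking $y=0$, we conclude:

\begin{theorem}\label{thm:open}
Let $\F$ be any zigzag filtration of a weak $(p+1)$-pseudomanifold $K$. Suppose that $[\beta,\delta]$ has an open end, or that every $p$-cycle of $K_\beta$ bounds in $K$. Then an optimal representative can be computed in $O(m)$ time plus at most four minimum cut computations on graphs with $O(m)$ edges.
\end{theorem}

\subsection{Separated closed-closed case}

The cycles of a closed-closed interval need not bound in $K$. We can still find them by cuts if the two ends of the interval lie apart. The cycles at the ends are then the two parts of the boundary of a single chain.

\begin{definition}
A closed-closed interval $[\beta,\delta]$ is \emph{separated} if:
\begin{enumerate}
\item[(S1)] for each simplex, the indices $i\in[\beta,\delta]$ at which it lies in $K_i$ are consecutive;
\item[(S2)] no non-zero boundary of a $p$-chain of $K$ lies in $K_\beta\cap K_\delta$;
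\item[(S3)] each charged $K_i$ either has no $p$-simplex in common with $K_\delta$, or has none in common with $K_\beta$.
\end{enumerate}
We call a charged index \emph{early} if the first alternative in (S3) holds, and \emph{late} otherwise.
\end{definition}

By (S2), the complexes $K_\beta$ and $K_\delta$ share no $p$-simplex. Let $U=K_\beta\cup\cdots\cup K_\delta$. By (S1), a simplex of $U$ is of exactly one of three kinds at an index $i\in[\beta,\delta]$. It is \emph{present} if it lies in $K_i$, \emph{past} if it occurs only before $i$, and \emph{future} if it occurs only after $i$. A face of a past simplex is never future, and a face of a future simplex is never past.

Call a $(p+1)$-chain $A$ of $U$ \emph{admissible} if $\partial A$ lies in $K_\beta\cup K_\delta$ and contains both $\sigma_{\beta-1}$ and $\sigma_\delta$. Write $\partial A=a+a'$ with $a\subseteq K_\beta$ and $a'\subseteq K_\delta$. Let $A_i^-$, $A_i^0$, $A_i^+$ be the past, present, and future parts of $A$ at $i$. For arbitrary $(p+1)$-chains $C_i\subseteq K_i$, put $C_i'=C_i+A_i^0$ and
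\begin{equation}\label{eq:two}
z_i=a+\partial(A_i^-+C_i)=a'+\partial(A_i^++C_i').
\end{equation}
The two expressions agree because their sum is $a+a'+\partial A=0$.

\begin{algr}[Separated case]\label{alg:sep}
Given a separated interval, do the following:
\begin{enumerate}
\item Take as variables the coefficients of $A$, those of $C_i'$ for early $i$, and those of $C_i$ for late $i$. Create a variable only if it occurs in a term below.
\item Add the hard term $(\partial A)(\sigma)$ for each $p$-simplex $\sigma$ of $U$ outside $K_\beta\cup K_\delta$. Add the hard terms $(\partial A)(\sigma_{\beta-1})+1$ and $(\partial A)(\sigma_\delta)+1$.
\item For each charged $i$ and each $p$-simplex $\sigma\in K_i$, add a soft term with weight $w_i(\sigma)$. It is $\partial(A_i^++C_i')(\sigma)$ if $i$ is early, and $\partial(A_i^-+C_i)(\sigma)$ if $i$ is late.
\item Solve the program. For each charged $i$, return the simplices whose soft terms at $i$ equal $1$.
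\end{enumerate}
\end{algr}

\subsubsection{Correctness of the algorithm}

\begin{proposition}\label{prop:sep}
The representatives of a separated interval are exactly the sequences~\eqref{eq:two} with $A$ admissible.
\end{proposition}
\begin{proof}
Given a representative, choose chains $D_j\subseteq K_j\cup K_{j+1}$ with $\partial D_j=z_j+z_{j+1}$, and let $A$ be their sum. Then $\partial A=z_\beta+z_\delta$, so $A$ is admissible with $a=z_\beta$ and $a'=z_\delta$. We have $z_i=a+\partial\sum_{j<i}D_j$. No $D_j$ with $j<i$ contains a simplex that is future at $i$, and no $D_j$ with $j\geq i$ contains one that is past at $i$. Thus $\sum_{j<i}D_j=A_i^-+C_i$ for some $C_i\subseteq K_i$, as required.

Conversely, let $A$ be admissible and let the $C_i$ be arbitrary. The chain $\partial a=\partial a'$ lies in $K_\beta\cap K_\delta$, so it is zero by (S2). Hence every $z_i$ is a cycle of $U$. The first expression in~\eqref{eq:two} contains no future simplex and the second contains no past simplex, so $z_i\subseteq K_i$. Since $A_i^-+A_{i+1}^-\subseteq K_i$, the cycle
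\[z_i+z_{i+1}=\partial(A_i^-+A_{i+1}^-+C_i+C_{i+1})\]
bounds in $K_i\cup K_{i+1}$. Finally, $z_\beta=a+\partial C_\beta$. The simplex $\sigma_{\beta-1}$ belongs to $a$ and has no coface in $K_\beta$, so it belongs to $z_\beta$. Symmetrically, $\sigma_\delta\in z_\delta$.
\end{proof}

\begin{theorem}\label{thm:sep}
Algorithm~\ref{alg:sep} computes an optimal representative of a separated interval. On a weak $(p+1)$-pseudomanifold it takes $O(m)$ time plus at most four minimum cut computations on graphs with $O(m)$ edges.
\end{theorem}
\begin{proof}
The hard terms say that $A$ is admissible. For fixed $A$, choosing $C_i'$ freely is the same as choosing $C_i$ freely. If $i$ is early then $a'$ has no simplex in $K_i$, and if $i$ is late then $a$ has none. In both cases~\eqref{eq:two} shows that the soft term of $\sigma$ at $i$ equals $z_i(\sigma)$. Optimality follows from Proposition~\ref{prop:sep}.

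There are $O(m)$ terms, and each coface of $\sigma$ contributes at most one variable to a term of $\sigma$. So on a weak pseudomanifold the program is written in $O(m)$ time, and all terms are plain except possibly the two with constant~$1$. Apply Proposition~\ref{prop:cut} with $|Q|\leq2$.
\end{proof}

\subsection{Levelset case}

We now let $K$ be an arbitrary complex. Let $\kappa$ be the number of $(p+1)$-simplices that have a $p$-face with three or more cofaces. Thus $\kappa=0$ exactly for weak pseudomanifolds.

\begin{proposition}\label{prop:levelsep}
A closed-closed levelset interval $[\alpha_b,\alpha_d]$ is separated if $K$ is compatible with $f$, or if $d\geq b+2$.
\end{proposition}
\begin{proof}
Condition (S1) holds because no simplex is inserted twice. For a compatible complex, \cite[Proposition~1]{DHP} states that $K_\beta\subseteq\KK_{(b-1,b]}$ and $K_\delta\subseteq\KK_{[d,d+1)}$. So $K_\beta\cap K_\delta$ is at most a single vertex. This gives (S2), since a non-zero boundary contains at least two simplices. The regular complexes in~\eqref{eq:charged} are disjoint from both $K_\beta$ and $K_\delta$, which gives (S3).

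Without compatibility we still have $K_\beta\subseteq\KK_{(b-1,b+1)}$ and $K_\delta\subseteq\KK_{(d-1,d+1)}$. For $d\geq b+2$ these are disjoint. A regular complex $\KK_{(i,i+1)}$ with $b\leq i<d$ meets the first only if $i=b$, and the second only if $i=d-1\neq b$.
\end{proof}

\begin{theorem}\label{thm:level}
Let $K$ be any complex with $n$ simplices that is compatible with $f$. For every levelset interval, an optimal sequence of levelset persistent $p$-cycles can be computed by $2^{O(\kappa)}$ minimum cut computations on graphs with $O(n)$ edges, each built in $O(n)$ time. Four cuts suffice if $\kappa=0$. Compatibility is needed only for closed-closed intervals with $d\leq b+1$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:restrict}, we need an optimal representative with the complexes in~\eqref{eq:charged} charged. Use Algorithm~\ref{alg:class} with $y=0$ if an end is open, and Algorithm~\ref{alg:sep} otherwise, as Proposition~\ref{prop:levelsep} permits.

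We have $r\leq2n$, and each simplex has at most two gaps. Since the regular complexes are pairwise disjoint, each simplex lies in at most three charged complexes. So each $p$-simplex has $O(1)$ terms, and each $(p+1)$-simplex has at most seven variables, counting those at extra indices. The program therefore has size $O(n)$ and is written in $O(n)$ time.

Let $Q$ consist of all variables of the $\kappa$ exceptional simplices, together with one variable from each of the two end conditions. An assignment to $Q$ makes constant every term of a $p$-simplex with three or more cofaces, and makes all other terms plain. Apply Proposition~\ref{prop:cut} with $|Q|\leq7\kappa+2$.
\end{proof}

\paragraph{Complexity.}
A minimum cut in a graph with $m$ edges and polynomially bounded integer weights can be found deterministically in $m^{1+o(1)}$ time~\cite{vdB}. For such weights, Theorems~\ref{thm:open} and~\ref{thm:sep} give $m^{1+o(1)}$ time, and Theorem~\ref{thm:level} gives $2^{O(\kappa)}n^{1+o(1)}$ time. For real weights, each cut takes $O(m^2)$ time~\cite{Orlin}. As in~\cite{DHP}, these bounds do not include the computation of the barcode.

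\section{Dichotomy for closed-closed intervals}\label{sec:dichotomy}

In this section, we determine on which spaces all intervals of all filtrations are tractable. Fix a weak $(p+1)$-pseudomanifold $X$ of dimension at most $p+1$. We consider the instances in which $K$ is a subdivision of $X$.

\begin{definition}
The complex $X$ is \emph{rim-generated} if every $p$-cycle of $X$ is homologous to a cycle in its rim.
\end{definition}

\subsection{Polynomial case}

\begin{proposition}\label{prop:easy}
If $X$ is rim-generated, then optimal representatives on subdivisions of $X$ can be computed in polynomial time.
\end{proposition}
\begin{proof}
Let $K$ be a subdivision. A $p$-simplex of $K$ that meets the interior of a $(p+1)$-simplex of $X$ has two cofaces. Any other lies in a $p$-simplex of $X$ and has as many cofaces as that simplex. So the rim of $K$ subdivides the rim of $X$, and $K$ is rim-generated. By Gaussian elimination, find cycles in the rim that form a basis of $\Hm_p(K)$. Their number $g=\dim\Hm_p(X)$ is a constant. Run Algorithm~\ref{alg:class} on each of their $2^g$ sums and keep the best result. Proposition~\ref{prop:program} gives correctness and the running time.
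\end{proof}

\begin{remark}
If $K$ is a rim-generated manifold, no enumeration is needed. Cone off each component of its boundary. The result is a weak pseudomanifold in which every $p$-cycle of $K$ bounds, so Theorem~\ref{thm:open} applies, however many boundary components there are.
\end{remark}

\subsection{Hard case}

Assume now that $X$ is not rim-generated. We reduce from Max-Cut, which is NP-hard~\cite{GJS}. Let $H$ be a graph on $\{1,\ldots,k\}$ with $k\geq 2$. For $x\in\Z^k$, let $\mu(x)$ be the number of edges $uv$ of $H$ with $x_u=x_v$. The problem is to minimize $\mu$.

The idea is to store $x_1,\ldots,x_k$ at $k$ simplices that stay absent throughout the interval. The filtration then tests the edges of $H$ one after another, each time opening a corridor between two of these simplices.

\paragraph{The complex.}
Take a $p$-cycle $y$ of $X$ that is not homologous to a cycle in the rim. By Proposition~\ref{prop:parity}, we may assume that $y$ avoids a spanning forest of the dual graph. It still contains some edge of the dual graph. This edge closes a cycle $\gamma$ with the forest, and $y$ has odd parity along $\gamma$.

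Pick a node $\tau$ of $\gamma$, which $\gamma$ enters through $\sigma$ and leaves through $\sigma'$. Subdivide $\tau$ at an interior point $c$. This replaces $\tau$ by $p+2\geq3$ pairwise adjacent simplices, the cones from $c$ over its $p$-faces, and changes nothing else. Reroute $\gamma$ through $t_1=c*\sigma$ and then $c*\sigma'$, and let $h_1$ be a third of the new simplices. Repeat with $c*\sigma'$ in the role of $\tau$ to obtain $t_2$ and $h_2$, and so on, $k$ times in all.

The result is a subdivision $K$ of size $O(k)$. Its dual cycle $\gamma$ passes through $t_1,\ldots,t_k$ in order, and $y$ still has odd parity along $\gamma$. The nodes $h_1,\ldots,h_k$ are distinct and not on $\gamma$, and $h_j$ is joined to $t_j$ by an edge $\eta_j$.

The original $\gamma$ had at least three nodes. So there is an edge $\sigma^*$ of $\gamma$ joining two nodes $\tau_0,\tau_1$ that were not subdivided. Name them so that the path $\gamma-\sigma^*$ from $\tau_0$ to $\tau_1$ meets $t_1$ before $t_k$. Let $\rho$ be the other edge of $\gamma$ at $\tau_0$. The path $\gamma-\sigma^*$ and the edges $\eta_j$ form a tree. By Proposition~\ref{prop:parity}, we may assume that $y$ avoids this tree, and then $\sigma^*\in y$.

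For each edge $e=uv$ of $H$ with $u<v$, let $P_e$ be the dual path
\[h_u,\ t_u,\ \ldots,\ \tau_0,\ \tau_1,\ \ldots,\ t_v,\ h_v\]
that follows $\gamma$ from $t_u$ to $t_v$ through $\sigma^*$. It contains $\rho$.

\paragraph{The filtration.}
Let $L=K\setminus\{h_1,\ldots,h_k\}$. For $P=\gamma$ or $P=P_e$, let $L_P$ be the subcomplex obtained from $L$ by removing all nodes of $P$ and all edges of $P$ except $\sigma^*$. To \emph{remove} $P$ means to pass from $L$ to $L_P$ by deleting, in this order: the nodes of $P$ in $L$ other than $\tau_0$; the edges of $P$ other than $\sigma^*$ and $\rho$; the node $\tau_0$; the edge $\rho$. To \emph{restore} $P$ means to reverse these steps. The filtration $\F$ is as follows:
\begin{enumerate}
\item Build $L_\gamma\setminus\{\sigma^*\}$ from the empty complex, and insert $\sigma^*$ to obtain $K_\beta=L_\gamma$.
\item Restore $\gamma$.
\item For each edge $e$ of $H$ in turn, remove $P_e$ and then restore it.
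\item Remove $\gamma$ to obtain $K_\delta=L_\gamma$.
\item Delete $\sigma^*$, and then everything else.
\end{enumerate}
Charge every index in $[\beta,\delta]$. Give $\sigma^*$ weight $1$ and all other $p$-simplices weight $0$. The instance has polynomial size.

Within $[\beta,\delta]$, the node $\tau_0$ is absent at exactly two indices at the start, two at the end, and three for each edge $e$. Call these indices \emph{tight}. At a tight index both cofaces of $\sigma^*$ are absent. The middle one of the three tight indices of $e$ has the complex $L_{P_e}$.

\begin{proposition}\label{prop:upper}
The interval $[\beta,\delta]$ is a closed-closed interval of the barcode. For every $x\in\Z^k$ it has a representative of weight $4+3\mu(x)$.
\end{proposition}
\begin{proof}
Let $B^\gamma=\sum_jx_jh_j$. For $e=uv$, obtain $B^{P_e}$ from $B^\gamma$ by giving coefficient $x_u$ to the nodes of $P_e$ from $t_u$ to $\tau_0$, and coefficient $x_v$ to those from $\tau_1$ to $t_v$. Put $z^P=y+\partial B^P$. Both $y$ and $\partial B^P$ avoid the edges of $P$ other than $\sigma^*$, so $z^P\subseteq L_P$. Moreover,
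\[z^\gamma(\sigma^*)=1,\qquad z^{P_e}(\sigma^*)=1+x_u+x_v.\]

While $P$ is being removed or restored, let $z_i=z^P$ at the tight indices, and let $z_i=z^P+z^P(\sigma^*)\,\partial\tau_0$ at the others. Where one phase ends and the next begins, at the complex $L$, use the cycle of the later phase. Then $z_i\subseteq K_i$. Within a phase, the cycle changes only by $\partial\tau_0$, and only when $\tau_0$ is inserted or deleted. Cycles of different phases are homologous in $L$, because all the chains $B^P$ agree on $h_1,\ldots,h_k$. So consecutive cycles are homologous as required. The simplex $\sigma^*$ occurs only at tight indices, and the total weight is $4+3\mu(x)$.

Let $\omega_i$ be the parity along $\gamma$. By Proposition~\ref{prop:parity}, it is defined on homology and $\omega_i([z_i])=1$. It vanishes on the cycles of $K_{\beta-1}=K_{\delta+1}$, which contains no edge of $\gamma$. Now apply Proposition~\ref{prop:summand}.
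\end{proof}

\begin{proposition}\label{prop:lowerbd}
Let $(z_i)$ be any representative of $[\beta,\delta]$, and let $x_j=z_\beta(\eta_j)$. Then its weight is at least $4+3\mu(x)$.
\end{proposition}
\begin{proof}
The cycle $z_\beta$ contains $\sigma^*$ and no other edge of $\gamma$. Hence its parity along $P_e$, $e=uv$, is $1+x_u+x_v$. No complex of $\F$ contains $h_u$ or $h_v$, so by Proposition~\ref{prop:parity} every $z_i$ has this parity along $P_e$. When $K_i=L_{P_e}$, the only edge of $P_e$ present is $\sigma^*$, and therefore $z_i(\sigma^*)=1+x_u+x_v$.

The coefficient of $\sigma^*$ cannot change between consecutive tight indices, since $\sigma^*$ has no coface at either. So an edge with $x_u=x_v$ contributes $3$ to the weight. The end conditions give $\sigma^*\in z_\beta$ and $\sigma^*\in z_\delta$, so the two tight indices at each end contribute $4$ in all.
\end{proof}

The optimal weight is thus $4+3\min_x\mu(x)$. Together with Proposition~\ref{prop:easy}, this proves the dichotomy:

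\begin{theorem}\label{thm:dich}
Let $X$ be a weak $(p+1)$-pseudomanifold of dimension at most $p+1$, and consider zigzag filtrations of subdivisions of $X$. If $X$ is rim-generated, an optimal representative of any interval can be computed in polynomial time. Otherwise the problem is NP-hard for closed-closed intervals, even if all indices are charged, the weights do not depend on the index, and only one simplex has non-zero weight.
\end{theorem}

\begin{corollary}
On the subdivisions of a closed triangulated $(p+1)$-manifold $M$, the problem is polynomial if $\Hm_1(M;\Z)=0$ and NP-hard otherwise. On a compact connected surface, it is polynomial if the surface is a sphere with zero or more holes, and NP-hard otherwise.
\end{corollary}
\begin{proof}
A closed manifold has empty rim, and $\Hm_p(M)$ and $\Hm_1(M)$ have the same dimension by Poincar\'e duality. A surface is rim-generated exactly when capping its boundary circles gives a closed surface with $\Hm_1=0$, that is, a sphere.
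\end{proof}

\begin{remark}
The reduction also transfers inapproximability. Let $\mu^*=\min_x\mu(x)\geq1$. From a representative within a factor $C$ of optimal, Proposition~\ref{prop:lowerbd} extracts $x$ with $\mu(x)\leq C(4+3\mu^*)/3\leq 7C\mu^*/3$. So a constant-factor approximation would give one for Min-UnCut, which a recent preprint~\cite{UnCut} states is NP-hard. None of our theorems depends on that preprint.
\end{remark}

\section{Equivalence of levelset persistent cycles and minimum cuts}\label{sec:equiv}

In this section, we show that Theorem~\ref{thm:level} is optimal in both of its parameters. Both lower bounds come from one construction. Its input is a set $V$ of variables, a distinguished $s\in V$, and a family $R$ of non-empty subsets $e\subseteq V$, called \emph{rows}, with weights $w_e\geq0$. The problem to be encoded is
\begin{equation}\label{eq:rows}
\text{minimize}\quad\sum_{e\in R}w_e\cdot\Big[\sum_{u\in e}x_u=1\Big]\quad\text{over }x\in\Z^V\text{ with }x_s=1,
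\end{equation}
where the bracket is $1$ if the equation holds in $\Z$ and $0$ otherwise. We add a row $e^*=\{s\}$ of weight $0$ and discard the variables that lie in no row.

The difficulty is that a complicated complex usually has many critical values, and making it compatible increases its size. We avoid this by letting all births happen at one vertex and all deaths at another.

\subsection{Construction}

\paragraph{Spheres.}
For each $u\in V$, take a triangulated $p$-sphere $P_u$ with a \emph{marked} vertex $v_{u,e}$ for each row $e\ni u$. The marked vertices must be at pairwise distance at least $4$ in the edge graph. A sphere of size linear in the number of these rows suffices. For example, take the boundary of the ball formed by the simplices $\{j,\ldots,j+p+1\}$, $j=1,2,\ldots$, and mark every $4(p+1)$-th vertex. Choose a $p$-simplex $\eps_{u,e}$ containing $v_{u,e}$. For $p=1$, let it be the edge that follows $v_{u,e}$ in a fixed direction around the circle.

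Call the other $p$ vertices of $\eps_{u,e}$ \emph{shared}, and the remaining unmarked vertices \emph{private}. Shared vertices of different rows are not adjacent, and no closed vertex star contains two marked vertices.

Every private vertex is joined to a marked one by a path that avoids the shared vertices. For $p=1$ this follows from the choice of direction. For $p\geq2$, the shared vertices span disjoint simplices. Their complement in the sphere is connected by Alexander duality, and it deformation retracts to the full subcomplex on the other vertices.

\paragraph{Gluing.}
Let $P$ be the disjoint union of the spheres. Identify all marked vertices to a single vertex $v$. For each row $e$, identify the simplices $\eps_{u,e}$, $u\in e$, to a single simplex $\eps_e$ by matching their shared vertices. Let $\Gamma$ be the resulting simplicial complex and $\varphi:P\to\Gamma$ the quotient map.

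The map $\varphi$ is injective on each closed vertex star. By the distance condition, two distinct $p$-simplices have the same image only if they are $\eps_{u,e}$ and $\eps_{u',e}$ for some row $e$. In particular, the $p$-cycle $c_u=\varphi(P_u)$ contains $\eps_e$ exactly when $u\in e$.

\paragraph{The function.}
We take the vertices of $\Gamma$, the vertices of $P$, and one new vertex $v'$, and assign them distinct heights. From bottom to top they are:
\begin{enumerate}
\item the shared vertices of $\Gamma$;
\item the private vertices of $\Gamma$, in decreasing order of their distance to a marked vertex along paths avoiding shared vertices, so that each has a higher neighbor in $\Gamma$;
\item the vertex $v$;
\item the vertices of $P$, with $x$ below $x'$ whenever $\varphi(x)$ is below $\varphi(x')$;
\item the vertex $v'$.
\end{enumerate}

\paragraph{The complex.}
Let $M$ consist of the simplices $\xi\cup\varphi(\xi')$, where $\xi\cup\xi'$ is a simplex of $P$ and no vertex of $\xi$ is higher than a vertex of $\xi'$. Either of $\xi,\xi'$ may be empty. This is the staircase triangulation of $P\times[0,1]$ with its bottom end mapped by $\varphi$. As $\varphi$ is injective on closed stars, no simplices outside the bottom end are identified. Hence $M$ is the mapping cylinder of $\varphi$.

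Let $K=M\cup(v'*P)$, and let $f$ interpolate the heights. Give $\eps_e$ weight $w_e$ and all other $p$-simplices weight $0$. The size of $K$ is $O(\sum_e|e|)$, and $K$ is built in linear time. Before the gluing, each $P_u\times[0,1]$ together with its cone is a ball. So a $p$-simplex outside $\Gamma$ has at most two cofaces, and a $p$-simplex of $\Gamma$ has one coface for each preimage. Thus $\eps_e$ has $|e|$ cofaces, and every other $p$-simplex has at most two.

\begin{proposition}\label{prop:critical}
The $p$-th critical values of $f$ are $\alpha_1=f(v)$ and $\alpha_2=f(v')$, and $K$ is compatible with $f$.
\end{proposition}
\begin{proof}
See Appendix~\ref{apx:critical}.
\end{proof}

It follows that
\[\KK_{(0,1]}=\Gamma,\qquad\KK_{(0,2)}=M,\qquad\KK_{(1,2)}=P,\qquad\KK_{(1,3)}=v'*P.\]
Choose $\F_p(f)$ so that $\sigma_{\beta-1}=\eps_{e^*}$ is the last simplex inserted in the lower star of $v$. Let the last one inserted in the lower star of $v'$ be a $(p+1)$-simplex $\sigma_\delta$ of $v'*P_s$. Then $K_\beta=\Gamma$ and $K_{\delta+1}=v'*P$.

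\begin{proposition}\label{prop:encode}
The interval $[\beta,\delta]$ belongs to the barcode of $\F_p(f)$ and gives the closed-open interval $[\alpha_1,\alpha_2)$. Its sequences of levelset persistent cycles are exactly the pairs
\[\Big(\sum_ux_uc_u,\ \sum_ux_uP_u\Big),\qquad x\in\Z^V,\ x_s=1,\]
and the weight of such a pair is the objective of~\eqref{eq:rows}.
\end{proposition}
\begin{proof}
The cylinder $M$ deformation retracts to $\Gamma$, which has dimension $p$. So each class in $\Hm_p(M)$ contains exactly one cycle of $\Gamma$, and for the class of $P_u$ this cycle is $c_u$. The complex $K_\delta$ is a cone with one $(p+1)$-simplex removed. Hence $\Hm_p(K_\delta)\cong\Z$ is generated by $[\partial\sigma_\delta]=[P_s]$, and $P_u$ bounds in $K_\delta$ for $u\neq s$.

We apply Proposition~\ref{prop:summand}. Take the cycle $c_s$ from $K_\beta$ up to $M$, and the cycle $P_s$ afterwards. From $K_\beta$ to $P$, let $\omega_i$ map a class into $\Hm_p(M)$ and read off the coefficient of $\eps_{e^*}$ in the corresponding cycle of $\Gamma$. From $P$ to $K_\delta$, let $\omega_i$ be the map into $\Hm_p(K_\delta)\cong\Z$. The two definitions agree on $P$, where both send $\sum_ux_uP_u$ to $x_s$. The map $\omega_\beta$ vanishes on cycles avoiding $\eps_{e^*}$, and $P_s$ bounds in $K_{\delta+1}$. So $[\beta,\delta]$ is in the barcode.

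A sequence of levelset persistent cycles consists of a cycle in $\Gamma$ and a cycle in $P$. The second has the form $\sum_ux_uP_u$, and the death condition says that $x_s=1$. The first is homologous to it in $M$ exactly when it equals $\sum_ux_uc_u$. This cycle contains $\eps_e$ exactly when $\sum_{u\in e}x_u=1$. This gives the weight, and for $e=e^*$ it gives the birth condition.
\end{proof}

\subsection{Equivalence}

\begin{theorem}\label{thm:lower}
For every $p\geq1$, the problem of computing optimal levelset persistent $p$-cycles on compatible complexes has the following complexity:
\begin{enumerate}
\item On weak $(p+1)$-pseudomanifolds, it and the minimum $s$-$t$ cut problem in undirected graphs reduce to each other in linear time, with at most four calls.
\item If a $p$-simplex may have three cofaces, it is NP-hard to approximate within any constant factor. Unless ETH fails, it has no exact algorithm with running time $2^{o(\kappa)}n^{O(1)}$.
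\end{enumerate}
The lower bounds hold for closed-open intervals of functions with only two $p$-th critical values.
\end{theorem}
\begin{proof}
One direction of Claim~1 is Theorem~\ref{thm:level}. For the other, take a weighted graph with terminals $s$ and $t$. Let $V$ be its nodes other than $t$, and for each edge $uu'$ take the row $\{u,u'\}\setminus\{t\}$ with the weight of the edge. Then~\eqref{eq:rows} is the minimum cut problem. All rows have at most two elements, so $K$ is a weak pseudomanifold. By Proposition~\ref{prop:encode}, an optimal sequence gives a minimum cut. The filtration is written in linear time, since the order of the vertices is known.

For Claim~2, take a system of linear equations over $\Z$ with one to three distinct variables in each. We use a new variable $s$ for the constant $1$ and give all new rows weight $1$. An equation with at most two variables becomes the row of its variables, together with $s$ if its right side is $1$. An equation $x+x'+x''=c$ becomes the rows $\{x,x',q\}$ and $\{q,x''\}$, where $q$ is a fresh variable and $s$ is added to the second row if $c=1$. If the equation holds, a suitable $q$ makes both rows cost nothing. If it fails, exactly one of them is paid for. So the optimum of~\eqref{eq:rows} is the least number of violated equations, and all rows have at most three elements.

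H\aa stad~\cite{Hastad} proved that for every $\epsilon>0$ it is NP-hard to distinguish such systems in which a fraction $1-\epsilon$ of the equations can be satisfied from those in which at most a fraction $1/2+\epsilon$ can. This excludes every constant approximation factor.

Finally, under ETH there is no $2^{o(h)}$ algorithm for 3-SAT with $h$ clauses~\cite{IPZ}, and we may assume that each clause has three distinct variables. Replace each clause by the seven equations stating that a non-empty subset of its literals has sum $1$. An assignment violates three of them if it satisfies the clause, and all seven otherwise. So the formula is satisfiable exactly when the optimum is $3h$. The resulting complex has $\kappa\leq n=O(h)$, which proves the last claim.
\end{proof}

\appendix

\section{Missing proofs}

\subsection{Proof of Proposition~\ref{prop:ends}}\label{apx:ends}

We treat the birth, as the death is symmetric. At a closed birth, the map $\Hm_p(K_{\beta-1})\to\Hm_p(K_\beta)$ has a non-zero cokernel, so $\sigma_{\beta-1}$ is a $p$-simplex. It has no coface in $K_\beta$, so cycles homologous in $K_\beta$ have the same coefficient on it. The cycles with coefficient $0$ are exactly those of $K_{\beta-1}$. Hence $[z_\beta]$ lies outside the image exactly when $\sigma_{\beta-1}\in z_\beta$.

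At an open birth, the map $\Hm_p(K_\beta)\to\Hm_p(K_{\beta-1})$ has a non-zero kernel. So $\sigma_{\beta-1}$ is a $(p+1)$-simplex, and the kernel is spanned by $[\partial\sigma_{\beta-1}]\neq0$. The cycle $z_\beta$ is in this class exactly when $z_\beta=\partial(\sigma_{\beta-1}+C)$ for a chain $C$ of $K_\beta$. \qed

\subsection{Proof of Proposition~\ref{prop:summand}}\label{apx:summand}

Let $\mathcal{I}$ be the interval module over $[\beta,\delta]$. Define $\iota:\mathcal{I}\to\Hm_p(\F)$ by $1\mapsto[z_i]$, and $\omega:\Hm_p(\F)\to\mathcal{I}$ by the maps $\omega_i$, both zero outside the interval. Both commute with the arrows inside the interval.

An arrow pointing into the interval puts no condition on $\iota$, and it requires $\omega$ to vanish on its image. An arrow pointing out of the interval puts no condition on $\omega$, and it requires the class $[z_i]$ to map to zero. These are the hypotheses, so $\iota$ and $\omega$ are morphisms. Since $\omega\iota$ is the identity, $\mathcal{I}$ is a direct summand of $\Hm_p(\F)$. By uniqueness of the barcode, $[\beta,\delta]$ belongs to it. The end conditions of Definition~\ref{dfn:rep} follow from the hypotheses and $\omega_i([z_i])=1$. \qed

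\subsection{Proof of Proposition~\ref{prop:critical}}\label{apx:critical}

We use a standard fact of PL Morse theory; see~\cite{EH}. At the value of a vertex, the relative $j$-th homology groups of the two inclusions in~\eqref{eq:crit} are the reduced $(j-1)$-th homology groups of its lower and upper links. So the value is not $p$-th critical if both links have zero reduced homology in dimensions $p-1$ and $p$. An empty link satisfies this, as $p\geq1$. We check the condition for all vertices other than $v$ and $v'$.

\emph{Vertices of $P$.} Let $x\in P$. A simplex whose lowest vertex is $x$ lies in $v'*P$, so the upper link is a cone with apex $v'$. A simplex whose highest vertex is $x$ has the form $\xi\cup\varphi(\xi')$ with $x$ highest in $\xi$. We may add $x$ to $\xi'$, so the lower link is a cone with apex $\varphi(x)$.

\emph{Lower links in $\Gamma$.} Let $y\neq v$ be a vertex of $\Gamma$. Its lower link lies in $\Gamma$. If $y$ is shared, its lower neighbors are shared vertices of the same row, so the lower link is a simplex or is empty. If $y$ is private, it has a higher neighbor in $\Gamma$. Its lower link is then isomorphic to a proper subcomplex of the link of its preimage in $P$, which is a $(p-1)$-sphere. Such a subcomplex has no reduced homology in dimension $p-1$ or $p$.

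\emph{Upper links in $\Gamma$.} A simplex whose lowest vertex is $y$ has the form $\xi\cup\varphi(\xi')$, where the lowest vertex $x$ of $\xi'$ is a preimage of $y$. We may add $x$ to $\xi$. So the upper link of $y$ is a union of cones, one with apex $x$ for each preimage $x$. If $y$ is private, there is only one cone. If $y$ is a shared vertex of $\eps_e$, any two of the cones meet exactly in the face of $\eps_e$ spanned by the vertices higher than $y$. This face contains $v$ and so is non-empty. In both cases the upper link is contractible.

Thus only $f(v)$ and $f(v')$ can be $p$-th critical. The rank of $\Hm_p$ of the levelsets changes only at $p$-th critical values. It is zero below the minimum of $f$ and above $f(v')$. Just below $f(v')$ the levelset is homeomorphic to $P$, so the rank is positive. Hence both values are $p$-th critical.

A simplex not containing $v'$ lies strictly below $f(v')$. A simplex containing $v'$ lies in $v'*P$, strictly above $f(v)$. So $K$ is compatible with $f$. \qed

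\end{document}
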